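\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{intro-six}{Theorem \ref{six}}
\newtheorem*{intro-DV}{Theorem \ref{DV}}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Standard graded symbolic Rees algebras]{Standard graded symbolic Rees algebras of squarefree monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a squarefree monomial ideal whose minimal primes have height at most three. We prove that if $I^{(k)}=I^k$ for $k\leq 6$, then $I^{(k)}=I^k$ for all $k$. The generators of the symbolic Rees algebra of such an ideal can have arbitrarily large degree, and the known general tests for the equality require a number of powers that grows with the number of variables. The theorem reduces the Conforti--Cornu\'ejols conjecture in big height three to the first six powers. We also construct an equigenerated squarefree monomial ideal with standard graded symbolic Rees algebra, such that the defining ideals of its Rees algebra and of its fiber cone have no squarefree initial ideal. This disproves a conjecture of Dupont and Villarreal.
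\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_1,\dots,x_n]$ be a polynomial ring over a field, and let $I\subset S$ be a squarefree monomial ideal. The symbolic Rees algebra
$$\mathcal{R}_s(I)=\bigoplus_{k\geq0}I^{(k)}t^k$$
is finitely generated over $S$ \cite{HHT}. The most basic question about its generators is whether they all have degree one, that is, whether $I^{(k)}=I^k$ for all $k$. This condition is the max-flow min-cut property of combinatorial optimization \cite{GVV}. Conforti and Cornu\'ejols \cite{CC} conjectured that it is equivalent to the packing property, which we recall in Section~\ref{prelim}.

Huneke asked how many powers one has to inspect in order to decide whether all ordinary and symbolic powers agree, see \cite{Survey,MN}. The Conforti--Cornu\'ejols conjecture predicts an answer that does not involve $n$. It should be enough to inspect the first $h$ powers, where $h$ is the \emph{big height} of $I$, the largest height of a minimal prime. The general bounds that have been proved are of a different kind. Monta\~no and N\'u\~nez-Betancourt \cite{MN} showed that $\lceil\mu(I)/2\rceil$ powers suffice, where $\mu(I)$ is the number of generators. Nasernejad and Toledo \cite{NT} recently replaced $\mu(I)$ by the rank modulo $2$ of the augmented exponent matrix, so that $\lceil (n+1)/2\rceil$ powers suffice. For $h=2$ the prediction is true, because Herzog, Hibi and Trung \cite[Theorem 5.1]{HHT} proved that $\mathcal{R}_s(I)$ is then generated in degree at most $2$. To our knowledge, no bound independent of $n$ was known for any $h\geq 3$.

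One family of big height at most three is well understood. Ficarra, Moradi and Muta \cite{FMM} showed that the symbolic Rees algebra of a complementary edge ideal is generated in degree at most $6$, and Roy and Saha \cite{RS} determined when it is standard graded. The theorem of \cite{FMM} does not extend to all ideals of big height three, where generators of every degree occur (Example~\ref{unbounded}). Our main result is that the degree of the \emph{first} generator outside the ordinary Rees algebra is nevertheless bounded on this whole class.

\begin{intro-six}
Let $I$ be a squarefree monomial ideal of big height at most three. If $I^{(k)}=I^k$ for all $k\leq 6$, then $I^{(k)}=I^k$ for all $k\geq1$.
\end{intro-six}

Thus in big height three the Conforti--Cornu\'ejols conjecture becomes a statement about six powers (Corollary~\ref{CCthree}). We do not prove the conjecture itself, even for this class. It would allow one to replace $6$ by $3$, and no smaller number is possible (Example~\ref{pentagon}).

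Theorem~\ref{six} is proved in Section~\ref{height-three}. We take a maximal monomial $u\in I^{(k)}\setminus I^k$ with $k$ least, and factor the monomials $x_iu$ in $I^k$. These factorizations, together with a second family obtained from them by an exchange, yield linear equations for the exponents of $u$. For $k\geq7$ there are more independent equations than a theorem of Lehman allows. The extremal choice of $u$ is in the spirit of Lov\'asz's characterization of Mengerian hypergraphs, see \cite[Chapter 79]{Sch}. Comparing near-packings with a rank bound is an idea familiar from the work of Lehman \cite{L} and Gasparian \cite{G}.

\smallskip

Our second result concerns the structure of $\mathcal{R}_s(I)$ when it is standard graded. In this case the Rees algebra $\mathcal{R}(I)$ is normal, and so is the fiber cone $\mathcal{F}(I)$ if $I$ is generated in a single degree. The usual way to prove normality of a toric ring is to find a squarefree initial ideal, or equivalently a regular unimodular triangulation. Dupont and Villarreal \cite{DV} conjectured that the exponent vectors of an equigenerated squarefree monomial ideal with the max-flow min-cut property always admit such a triangulation. They proved this when the exponent matrix is balanced. We show that the conjecture is false.

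\begin{intro-DV}
There is a squarefree monomial ideal $I$ in $70$ variables, generated in degree $35$, such that $I^{(k)}=I^k$ for all $k$, and such that the defining ideals of $\mathcal{F}(I)$ and of $\mathcal{R}(I)=\mathcal{R}_s(I)$ have no squarefree initial ideal with respect to any monomial order.
\end{intro-DV}

In particular, the Conforti--Cornu\'ejols conjecture cannot be proved by finding squarefree initial ideals for these algebras. In Section~\ref{cubes} we describe the symbolic Rees algebras of a family of ideals attached to subsets of a cube. In Section~\ref{initial} we find the counterexample in this family.

\section{Preliminaries}\label{prelim}

We fix notation and state the result of Lehman that we need. General references are \cite{C} for packing and covering, and \cite{St} for toric ideals.

Let $I\subset S$ be a nonzero proper squarefree monomial ideal. For $A\subseteq[n]$, let $P_A=(x_i:i\in A)$ and let $\mathbf{1}_A$ be the characteristic vector of $A$. For $a\in\mathbb{R}^n$ we put $a(A)=\sum_{i\in A}a_i$. Vectors are compared componentwise, and unit vectors are denoted by $e_i$. We write $\mathcal{P}$ for the family of sets $A$ such that $P_A$ is a minimal prime of $I$. We write $\mathcal{G}\subseteq\{0,1\}^n$ for the set of exponent vectors of the minimal monomial generators of $I$. Then $g(A)\geq1$ for all $g\in\mathcal{G}$ and $A\in\mathcal{P}$. For $w\in\mathbb{N}^n$ we have
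\begin{align*}
{\bf x}^w\in I^{(k)}&\iff w(A)\geq k\ \text{ for all }A\in\mathcal{P},\\
{\bf x}^w\in I^{k}&\iff g_1+\dots+g_k\leq w\ \text{ for some }g_1,\dots,g_k\in\mathcal{G}.
\end{align*}
Neither condition changes when every entry of $w$ larger than $k$ is replaced by $k$.

A \emph{minor} of $I$ is a nonzero proper ideal obtained from $I$ by setting some variables equal to $0$ and some others equal to $1$. The ideal $I$ has the \emph{packing property} if every minor $I'$, including $I$ itself, contains $\operatorname{ht}I'$ pairwise coprime monomials. The next lemma is well known.

\begin{lemma}\label{packing}
Let $I$ have big height at most $h$. If $I^{(k)}=I^k$ for all $k\leq h$, then $I$ has the packing property.
\end{lemma}

\begin{proof}
Let the minor $I'$ be obtained by setting $x_i=0$ for $i\in X$ and $x_i=1$ for $i\in Y$. Then $I'$ is the intersection of the primes $P_{A\setminus X}$ with $A\in\mathcal{P}$ and $A\cap Y=\emptyset$. Hence its height $k$ is at most $h$. Let $w$ be equal to $0$ on $X$, to $k$ on $Y$, and to $1$ elsewhere. Then ${\bf x}^w\in I^{(k)}=I^k$. Any $k$ generators whose product divides ${\bf x}^w$ specialize to pairwise coprime monomials of $I'$.
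\end{proof}

Lehman proved that a clutter with the packing property is ideal, and that the blocker of an ideal clutter is ideal. In our notation this reads as follows.

\begin{thm}[\cite{L}, see {\cite[Chapters 1 and 4]{C}}]\label{Lehman}
If $I$ has the packing property, then
$$\{a\in\mathbb{R}^n_{\geq0}:\ a(A)\geq1\text{ for all }A\in\mathcal{P}\}=\conv(\mathcal{G})+\mathbb{R}^n_{\geq0}.$$
\end{thm}

Suppose now that $I$ is minimally generated by monomials $u_1,\dots,u_m$ of the same degree. Then $\mathcal{F}(I)\cong K[u_1t,\dots,u_mt]$ and $\mathcal{R}(I)=S[u_1t,\dots,u_mt]$. The \emph{defining ideals} of these algebras are the kernels of the maps from $K[T_1,\dots,T_m]$ and $S[T_1,\dots,T_m]$, respectively, given by $T_j\mapsto u_jt$. By \cite[Corollary 8.9]{St}, the defining ideal of $\mathcal{F}(I)$ has a squarefree initial ideal if and only if $\mathcal{G}$ has a regular triangulation that is unimodular with respect to the lattice $\mathbb{Z}\mathcal{G}$.

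\section{Ideals of big height three}\label{height-three}

In this section we bound the first exponent at which ordinary and symbolic powers differ. Assume that $\mathcal{R}_s(I)$ is not standard graded, and let $k\geq2$ be the least integer with $I^{(k)}\neq I^k$. Among the vectors $w\in\{0,\dots,k\}^n$ with
$${\bf x}^w\in I^{(k)}\setminus I^k,$$
we fix a maximal one. These choices remain in force in the three lemmas below.

Let $g\in\mathcal{G}$ with $g\leq w$. We call $A\in\mathcal{P}$ an \emph{obstruction} for $g$ if $(w-g)(A)\leq k-2$. Every such $g$ has an obstruction, since otherwise ${\bf x}^{w-g}\in I^{(k-1)}=I^{k-1}$ and ${\bf x}^w\in I^k$. An obstruction satisfies
\begin{equation}\label{excess}
g(A)\geq w(A)-k+2\geq2.
\end{equation}
We refer to $w_i$ as the \emph{weight} of $i$. A \emph{tight triple} is a set $T\in\mathcal{P}$ that consists of three elements of positive weight and has $w(T)=k$.

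\begin{lemma}\label{defect}
Let $D\subseteq[n]$ be a set of elements of positive weight, and let $g_1,\dots,g_k\in\mathcal{G}$ satisfy $g_1+\dots+g_k\leq w+\mathbf{1}_D$. Then $g_j\leq w$ for every $j$, and each obstruction $A$ for $g_j$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] $A\cap D\neq\emptyset$.
\item[\textup{(b)}] If $|A\cap D|=1$, then $(w-g_j)(A)=k-2$, and $g_\ell(A)=1$ for all $\ell\neq j$.
\item[\textup{(c)}] If $|A|\leq3$ and $g_j(D)=0$, then $A$ is a tight triple, $|A\cap D|=1$ and $g_j(A)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $g_j$ has entries in $\{0,1\}$, and its support lies in the support of $w$. So $g_j\leq w$. Statements (a) and (b) follow from
$$k-1\leq\sum_{\ell\neq j}g_\ell(A)\leq(w-g_j)(A)+|A\cap D|\leq k-2+|A\cap D|.$$
In the situation of (c), the set $A$ has at least two elements in the support of $g_j$ by \eqref{excess}, and a further element in $D$ by (a). These are all of its elements, and they have positive weight. Hence $g_j(A)=2$ and $|A\cap D|=1$. Now (b) gives $w(A)=k$.
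\end{proof}

For the next two lemmas, assume in addition that $I$ has big height at most three and that $k\geq7$. We set
$$V=\{i\in[n]:\ 1\leq w_i\leq k-3\}.$$
This set is not empty. Indeed, some $g\in\mathcal{G}$ satisfies $g\leq w$. By \eqref{excess}, an obstruction $A$ for $g$ has at least two elements of positive weight, and $w(A)\leq k+1$. One of these elements has weight at most $(k+1)/2\leq k-3$.

A tight triple is either contained in $V$, or has weights $1,1,k-2$. We attach three kinds of affine functions of $a\in\mathbb{R}^n$ to the tight triples, and call them \emph{forms}.
\begin{enumerate}
\item[(I)] The function $a(T)-1$, where $T\subseteq V$ is a tight triple.
\item[(II)] The function $a(T)-a(T')$, where $T,T'$ are tight triples with $T\cap T'=\{z\}$ and $w_z=k-2$.
\item[(III)] The function $a(T)-a(T')=a_q-a_r$, where $T=\{z,p,q\}$ and $T'=\{z,p,r\}$ are distinct tight triples and $w_z=k-2$. We call $p$ the \emph{center} of this form, and $q,r$ its \emph{ends}.
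\end{enumerate}
A form is always taken together with the triples that define it. It \emph{involves} the elements of $V$ that lie in these triples. In particular, a form of type (III) involves its center.

Let $\mathcal{L}$ be the real vector space spanned by the forms. Every function in $\mathcal{L}$ depends only on the coordinates in $V$ and vanishes at $w/k$.

\begin{lemma}\label{upper}
The following statements hold.
\begin{enumerate}
\item[\textup{(a)}] $\dim\mathcal{L}\leq|V|-1$.
\item[\textup{(b)}] Let $H$ be the graph on the elements of weight $1$ whose edges are the pairs of ends of the forms of type \textup{(III)}. If $\{z,p,q\}$ is a tight triple with $w_z=k-2$, then $p$ and $q$ lie in different connected components of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k>3$, the ideal $I$ has the packing property by Lemma~\ref{packing}. By Theorem~\ref{Lehman}, there are a subset $\mathcal{G}'\subseteq\mathcal{G}$ and positive numbers $\lambda_g$ with sum $1$ such that $w/k\geq\sum_{g\in\mathcal{G}'}\lambda_gg$. For every tight triple $T$ we get
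$$1=w(T)/k\geq\sum_{g\in\mathcal{G}'}\lambda_g\,g(T)\geq1.$$
Hence $g(T)=1$ for all $g\in\mathcal{G}'$, and $w_i/k=\sum_g\lambda_gg_i$ for all $i\in T$. In particular, every form vanishes on $\mathcal{G}'$.

(a) Take $g\in\mathcal{G}'$. The points $g$ and $w/k$ have different projections to $\mathbb{R}^V$, because $0<w_i/k<1$ for $i\in V$. The affine functions on $\mathbb{R}^V$ that vanish at two distinct points form a space of dimension $|V|-1$.

(b) Since $w_p>0$, some $g\in\mathcal{G}'$ has $g_p=1$, and then $g_q=0$. On the other hand, $g$ is constant on each component of $H$, since the forms of type (III) vanish at $g$.
\end{proof}

Let $i\in V$. By the maximality of $w$ we have $x_i{\bf x}^w\in I^k$. We fix $g^i_1,\dots,g^i_k\in\mathcal{G}$ with
$$g^i_1+\dots+g^i_k\leq w+e_i.$$
Let $O_i$ be the set of indices $\ell$ for which $i$ is not in the support of $g^i_\ell$. Then $|O_i|\geq k-1-w_i$. Consider the linear map
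$$\varepsilon_i:\mathcal{L}\longrightarrow\mathbb{R}^{O_i},\qquad f\longmapsto\big(f(g^i_\ell)\big)_{\ell\in O_i}.$$
For a tight triple $T$, the $k$ positive integers $g^i_\ell(T)$ have sum at most $k+e_i(T)$. If $i\notin T$, they are all equal to $1$. If $i\in T$, they are all equal to $1$, except possibly for one that is equal to $2$. In particular,
\begin{equation}\label{local}
\varepsilon_i(f)=0\quad\text{for every form $f$ that does not involve $i$.}
\end{equation}

\begin{lemma}\label{lower}
The following statements hold.
\begin{enumerate}
\item[\textup{(a)}] If $i\in V$ and $w_i\geq2$, then $\rank\varepsilon_i\geq k-1-w_i$.
\item[\textup{(b)}] Let $w_p=1$, and let $\mathcal{L}_p$ be the span of the forms of type \textup{(III)} with center $p$. Then
$$\rank\varepsilon_p+\dim\varepsilon_p(\mathcal{L}_p)\geq k-2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\in V$ and $\ell\in O_i$. Apply Lemma~\ref{defect} with $D=\{i\}$. It shows that every obstruction $T$ for $g^i_\ell$ is a tight triple containing $i$, and that
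\begin{equation}\label{private}
g^i_\ell(T)=2,\qquad g^i_m(T)=1\quad\text{for all }m\neq\ell.
\end{equation}
If $T\subseteq V$, it follows that $\varepsilon_i$ maps the form $a(T)-1$ to $e_\ell$.

\smallskip
(a) A tight triple that contains an element of weight between $2$ and $k-3$ lies in $V$. Hence $\varepsilon_i$ is surjective.

\smallskip
(b) Write $g_m=g^p_m$, and fix $\ell\in O_p$. We claim that
\begin{equation}\label{alternative}
e_\ell\in\varepsilon_p(\mathcal{L}),\quad\text{or}\quad e_\ell-e_m\in\varepsilon_p(\mathcal{L}_p)\ \text{ for some }m\in O_p\setminus\{\ell\}.
\end{equation}
We have just seen this when some obstruction for $g_\ell$ lies in $V$. So we may assume that each obstruction for $g_\ell$ has the form $\{z,p,q\}$ with $w_z=k-2$. Let $D$ be the set of all elements $z$ that occur in this way, and put
$$w'=w-g_\ell+\mathbf{1}_D.$$
Each obstruction $T$ for $g_\ell$ meets $D$ in exactly one element, so that $w'(T)=k-1$. Every other $A\in\mathcal{P}$ has $w'(A)\geq k-1$ by the definition of an obstruction. Thus ${\bf x}^{w'}\in I^{(k-1)}=I^{k-1}$, and there are $h_1,\dots,h_{k-1}\in\mathcal{G}$ with $h_1+\dots+h_{k-1}\leq w'$.

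Let $T$ be any obstruction for $g_\ell$. Since $w'(T)=k-1$, we have $h_j(T)=1$ for all $j$, and $h_1+\dots+h_{k-1}$ agrees with $w'$ on $T$. Now $w'_p=1$, so exactly one of the vectors $h_j$ has $p$ in its support, say $h_1$. Then $p$ is the only element of $T$ in the support of $h_1$. This holds for every obstruction $T$ for $g_\ell$, and therefore $h_1(D)=0$.

We now apply Lemma~\ref{defect} to the inequality
$$g_\ell+h_1+\dots+h_{k-1}\leq w+\mathbf{1}_D$$
and to an obstruction $T'$ for $h_1$. We find that $T'$ is a tight triple, that it contains an element $z\in D$, and that $g_\ell(T')=1$. Let $T$ be an obstruction for $g_\ell$ that contains $z$. By \eqref{private} we have $T\neq T'$, so $f=a(T)-a(T')$ is a form. We distinguish two cases.

\textbf{Case 1.} Suppose that $p\notin T'$. Then $g_m(T')=1$ for all $m$, and \eqref{private} gives $\varepsilon_p(f)=e_\ell$.

\textbf{Case 2.} Suppose that $p\in T'$. Then $f$ is of type (III) with center $p$. At most one index $m$ has $g_m(T')=2$, and this index is not $\ell$. Hence $\varepsilon_p(f)$ is either $e_\ell$, or $e_\ell-e_m$ with $m\in O_p\setminus\{\ell\}$.

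This proves \eqref{alternative}. Let $O'$ be the set of indices $\ell\in O_p$ with $e_\ell\in\varepsilon_p(\mathcal{L})$, and let $O''=O_p\setminus O'$. For each $\ell\in O''$, the space $\varepsilon_p(\mathcal{L}_p)$ contains a vector $e_\ell-e_m$ with $m\neq\ell$. Here $m\in O''$, since otherwise $\ell\in O'$. These vectors span a subspace $U\subseteq\mathbb{R}^{O''}$ on which no coordinate vanishes identically. As each of them has only two nonzero entries, we get $\dim U\geq|O''|/2$. Consequently,
$$\rank\varepsilon_p+\dim\varepsilon_p(\mathcal{L}_p)\geq(|O'|+\dim U)+\dim U\geq|O_p|\geq k-2.\qedhere$$
\end{proof}

\begin{thm}\label{six}
Let $I$ be a squarefree monomial ideal of big height at most three. If $I^{(k)}=I^k$ for all $k\leq 6$, then $I^{(k)}=I^k$ for all $k\geq1$.
\end{thm}

\begin{proof}
Suppose not. Then the least $k$ with $I^{(k)}\neq I^k$ is at least $7$, and we may use the notation above. We show that $\dim\mathcal{L}\geq|V|$, which contradicts Lemma~\ref{upper}(a).

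Choose a spanning tree in each component of $H$, and for each edge of these trees choose one form of type (III) with those ends. The chosen forms are a basis of the span of all forms of type (III). Extend them to a basis $\mathcal{B}$ of $\mathcal{L}$ by adding forms of types (I) and (II). For $i\in V$, let $b_i$ be the number of forms in $\mathcal{B}$ that involve $i$. For $p$ of weight $1$, let $c_p$ be the number of forms in $\mathcal{B}$ with center $p$.

By \eqref{local} we have $b_i\geq\rank\varepsilon_i$. We claim that also $c_p\geq\dim\varepsilon_p(\mathcal{L}_p)$. Let $a_q-a_r$ be a form with center $p$. It is a linear combination of forms in $\mathcal{B}$ of type (III) whose ends lie in the component of $q$. By Lemma~\ref{upper}(b), the element $p$ is not an end of any of them. So by \eqref{local}, the map $\varepsilon_p$ vanishes on those whose center is not $p$. This proves the claim. Lemma~\ref{lower} now yields
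\begin{equation}\label{degrees}
b_i\geq k-1-w_i\quad\text{if }w_i\geq2,\qquad\qquad b_p+c_p\geq k-2\quad\text{if }w_p=1.
\end{equation}

We finish by double counting. Let each form in $\mathcal{B}$ give a charge to each element $i$ that it involves, namely
$$
\begin{cases}
1/(k-1-w_i),&\text{if }w_i\geq2,\\
1/2,&\text{if $w_i=1$ and $i$ is the center of the form},\\
1/4,&\text{otherwise}.
\end{cases}
$$
By \eqref{degrees}, an element of $V$ of weight at least $2$ receives a total charge of at least $1$. An element $p$ of weight $1$ receives $(b_p+c_p)/4\geq(k-2)/4\geq1$.

A form of type (II) involves four elements of weight $1$ and gives a total charge of $1$. A form of type (III) gives $\frac12+\frac14+\frac14=1$. Consider a form of type (I), and let $\alpha\leq\beta\leq\gamma$ be the weights in its triple. Then $\alpha+\beta+\gamma=k$ and $\gamma\leq k-3$, so that $\beta\geq2$.

\textbf{Case 1.} Suppose that $\alpha\geq2$. Then each of the three weights is at most $k-4$, and each of the three charges is at most $1/3$.

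\textbf{Case 2.} Suppose that $\alpha=1$. Then $\beta+\gamma=k-1\geq6$, and the total charge is $\frac14+\frac1\gamma+\frac1\beta$. Either $\beta=2$ and $\gamma\geq4$, or $\beta,\gamma\geq3$. In both cases the total is at most $1$.

Thus every form in $\mathcal{B}$ gives at most $1$, and every element of $V$ receives at least $1$. Hence $\dim\mathcal{L}=|\mathcal{B}|\geq|V|$.
\end{proof}

\begin{cor}\label{CCthree}
Let $I$ be a squarefree monomial ideal of big height at most three. If some power of $I$ has an embedded prime, then one of $I^2,\dots,I^6$ has an embedded prime. In particular, the Conforti--Cornu\'ejols conjecture holds in big height at most three if and only if every such ideal with the packing property satisfies $I^{(k)}=I^k$ for $k\leq6$.
\end{cor}

\begin{proof}
The ideal $I^k$ has an embedded prime if and only if $I^k\neq I^{(k)}$. Both assertions follow from Theorem~\ref{six} and Lemma~\ref{packing}.
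\end{proof}

The next two examples show the limits of Theorem~\ref{six}.

\begin{ex}\label{pentagon}
The edge ideal $I=(x_1x_2,x_2x_3,x_3x_4,x_4x_5,x_5x_1)$ is unmixed of height three. We have $I^{(2)}=I^2$, as the pentagon contains no triangle, whereas $x_1\cdots x_5\in I^{(3)}\setminus I^3$. So the best constant in Theorem~\ref{six} lies between $3$ and $6$.
\end{ex}

\begin{ex}\label{unbounded}
Fix $k\geq3$, and take three variables with label $i$ for each $i\in[k-1]$. Let $I$ be the intersection of all primes generated by two or three variables whose labels add up to $k$. Let $u\in I^{(k)}$ be the monomial in which the exponent of each variable is its label.

Suppose that $u=u'u''$ with $u'\in I^{(s)}$, $u''\in I^{(k-s)}$ and $0\leq s\leq k$. Then the exponents of $u'$ add up to exactly $s$ on every minimal prime. The primes of height two show that the exponent of a variable in $u'$ is a function $f(i)$ of its label, and that $f(i)+f(k-i)=s$. The primes of height three then give $f(i+1)=f(i)+f(1)$. Hence $f(i)=if(1)$ and $s=kf(1)$, so that $(u',s)$ is $(1,0)$ or $(u,k)$. Therefore $ut^k$ is a minimal generator of $\mathcal{R}_s(I)$. In particular, Theorem~\ref{six} does not come from a bound on the generation degree.
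\end{ex}

\section{Ideals of independent sets in a cube}\label{cubes}

In this section $S=K[x_1,\dots,x_n,y_1,\dots,y_n]$ with $n\geq2$. Two points of the cube $\{0,1\}^n$ are \emph{neighbors} if they differ in exactly one coordinate. Let $Z\subseteq\{0,1\}^n$ be \emph{independent}, which means that no two of its points are neighbors. We put
$$u_a=\prod_{a_i=1}x_i\prod_{a_i=0}y_i,\qquad I_Z=(u_a:\ a\in\{0,1\}^n\setminus Z).$$
The clutter of $I_Z$ is a cuboid in the sense of \cite{ACGL}. We determine $\mathcal{R}_s(I_Z)$ by exchanging variables between two factors at a time, as in Berge's coloring argument for balanced hypergraphs \cite[Chapter 5]{B}.

Let $J=\bigcap_i(x_i,y_i)$. For $z\in Z$, let $P_z$ be the prime generated by the $n$ variables that do not divide $u_z$. Let $\nu_z(u)$ be the degree of a monomial $u$ in these variables. Thus $\nu_z(u_a)$ is the number of coordinates in which $a$ and $z$ differ.

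A squarefree monomial of $J$ that is divisible by some $x_iy_i$ is divisible by $u_a$ and by $u_b$ for two neighbors $a,b$, and so it lies in $I_Z$. Hence the squarefree monomials of $J\setminus I_Z$ are exactly the $u_z$ with $z\in Z$. It follows that $I_Z=J\cap\bigcap_{z\in Z}P_z$, and
\begin{equation}\label{decomposition}
I_Z^{(k)}=\bigcap_{i=1}^n(x_i,y_i)^k\cap\bigcap_{z\in Z}P_z^k.
\end{equation}

A \emph{face} $\Phi$ of dimension $r$ is a subset of the cube obtained by fixing $n-r$ coordinates. For $a\in\Phi$, the \emph{antipode} $a^*$ of $a$ in $\Phi$ is obtained by changing all $r$ free coordinates. The monomial $u_\Phi=u_au_{a^*}$ does not depend on $a$. Moreover, $u_au_b=u_\Phi$ holds only if $a$ and $b$ are antipodal in $\Phi$.

\begin{lemma}\label{exchange}
Let $z\in Z$, and let $v\in J$ be a squarefree monomial. There is a face $\Phi$ of dimension $\nu_z(v)$ containing $z$ with the following property. For every $a\in\Phi$ we can write $u_zv=v'v''$, where $v'$ and $v''$ are squarefree, $u_a\mid v'$ and $u_{a^*}\mid v''$.
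\end{lemma}

\begin{proof}
Let the free coordinates of $\Phi$ be the indices of the variables of $P_z$ that divide $v$. Then $u_\Phi$ divides $u_zv$, and the quotient is a product of distinct variables whose indices are free. Each of these variables divides exactly one of $u_a$ and $u_{a^*}$. We attach it to the other one.
\end{proof}

\begin{thm}\label{cube-Rees}
The algebra $\mathcal{R}_s(I_Z)$ is generated in degree at most $2$. Its minimal generators of degree $2$ are the monomials $u_\Phi t^2$, where $\Phi$ is a face of odd dimension at least $3$ with $|Z\cap\Phi|=|\Phi|/2$.
\end{thm}

\begin{proof}
Set $I=I_Z$. We begin with an observation on a face $\Phi$ of positive dimension with $|Z\cap\Phi|\geq|\Phi|/2$. The neighbor graph of $\Phi$ is regular, and $Z$ is independent. Counting edges shows that every edge of $\Phi$ has exactly one end in $Z$. Since the graph is connected, $Z\cap\Phi$ is one of the two parity classes of $\Phi$.

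Let $\Phi$ be as in the statement, and take $z\in Z\cap\Phi$. Then $\nu_z(u_{z^*})\geq3$, and $\nu_{z'}(u_z)\geq2$ for every other $z'\in Z$. So $u_\Phi=u_zu_{z^*}$ lies in $I^{(2)}$ by \eqref{decomposition}, and it has the least possible degree $2n$. Antipodal points of $\Phi$ have opposite parity, and hence $u_\Phi\notin I^2$. Thus $u_\Phi t^2$ is a minimal generator.

Now let $k\geq2$, and let $u\in I^{(k)}\setminus I^k$ be a monomial. It suffices to show that $u\in u_\Phi I^{k-2}$ for a face $\Phi$ as in the statement. We may assume that all exponents of $u$ are at most $k$. Then $u$ is a product of $k$ squarefree monomials of $J$: for each $i$, put the copies of $x_i$ in the first factors and the copies of $y_i$ in the last ones. Call a factor \emph{bad} if it is not in $I$. Call such a factorization \emph{optimal} if it has the least number of bad factors. This number is positive.

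In an optimal factorization all bad factors are equal. Otherwise, apply Lemma~\ref{exchange} to two different bad factors $u_z$ and $v$, with $a$ a neighbor of $z$ in $\Phi$. Then $v'\in I$, and the number of bad factors drops.

Take an optimal factorization, and let $u_z$ be a bad factor. Since $\nu_z(u)\geq k$ and $\nu_z(u_z)=0$, some factor $v$ has $\nu_z(v)\geq2$. This factor is different from $u_z$, so it is not bad. Let $\Phi$ be the face given by Lemma~\ref{exchange}. By optimality, every antipodal pair of $\Phi$ meets $Z$. So $Z\cap\Phi$ is a parity class, and the other parity class contains no antipodal pair. Hence $\dim\Phi$ is odd, and at least $3$.

Finally, apply Lemma~\ref{exchange} to $u_z$ and $v$, with $a$ a neighbor of $z$ in $\Phi$. Then $v'\in I$, so the new factorization is again optimal and $v''$ is bad. Since $a^*\neq z$, we have $v''\neq u_z$. It follows that none of the other $k-2$ factors equals $u_z$, and so none of them is bad. As $u_\Phi$ divides $u_zv$, we obtain $u\in u_\Phi I^{k-2}$.
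\end{proof}

The following consequence is all that we need below. It can also be deduced from the results on cuboids of small degree in \cite{ACGL} and \cite{AS}.

\begin{cor}\label{cube-standard}
We have $I_Z^{(k)}=I_Z^k$ for all $k$ if and only if no face of dimension $3$ contains four points of $Z$.
\end{cor}

\begin{proof}
If $Z\cap\Phi$ is a parity class of $\Phi$, then every $3$-dimensional face of $\Phi$ contains four points of $Z$. Now apply Theorem~\ref{cube-Rees}.
\end{proof}

\section{The conjecture of Dupont and Villarreal}\label{initial}

We keep the notation of Section~\ref{cubes}. For $a\notin Z$, let $T_a$ be the variable that maps to $u_at$. Let $L$ denote the defining ideal of either $\mathcal{F}(I_Z)$ or $\mathcal{R}(I_Z)$.

Corollary~\ref{cube-standard} allows a $3$-dimensional face to contain three points of $Z$. Each such face imposes an inequality on any monomial order that gives a squarefree initial ideal. We will choose $Z$ so that the product of these inequalities is contradictory. Ohsugi and Hibi \cite{OH} used an argument of this kind for a normal edge polytope of a nonbipartite graph. The edge ideal of such a graph never has the max-flow min-cut property.

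\begin{lemma}\label{forced}
Let $\Phi$ be a face of dimension $3$, and let $a,b$ be antipodal in $\Phi$. Suppose that $Z\cap\Phi$ consists of the three neighbors of $b$ in $\Phi$. Let $c_1,c_2,c_3$ be the neighbors of $a$ in $\Phi$. If $\ini_<(L)$ is squarefree, then
$$T_{c_1}T_{c_2}T_{c_3}>T_a^2T_b.$$
\end{lemma}

\begin{proof}
We have $u_{c_1}u_{c_2}u_{c_3}=u_a^2u_b$, so the difference of the two monomials lies in $L$. If $T_a^2T_b$ were the larger one, then $T_aT_b\in\ini_<(L)$, because this ideal is squarefree. So another monomial would have the same image $u_\Phi t^2$ as $T_aT_b$. For degree reasons it would be $T_cT_{c^*}$, for an antipodal pair $\{c,c^*\}\neq\{a,b\}$ of $\Phi$ disjoint from $Z$. But every antipodal pair other than $\{a,b\}$ contains a neighbor of $b$.
\end{proof}

\begin{thm}\label{DV}
There is a squarefree monomial ideal $I$ in $70$ variables, generated in degree $35$, such that $I^{(k)}=I^k$ for all $k$, and such that the defining ideals of $\mathcal{F}(I)$ and of $\mathcal{R}(I)=\mathcal{R}_s(I)$ have no squarefree initial ideal with respect to any monomial order.
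\end{thm}

\begin{proof}
Identify each subset of $[8]$ with its complement. The resulting classes form a vector space over $\mathbb{F}_2$, with symmetric difference as addition. Let $\Omega$ be the set of classes of subsets of odd size. Each class in $\Omega$ has a unique representative of size $1$ or $3$, so $\Omega$ consists of $8$ singletons and $56$ triples. Let $\Delta$ be the set of the $35$ classes of $4$-subsets. We take $n=35$, identify the cube with $\mathbb{F}_2^\Delta$, and define
$$\varphi:\mathbb{F}_2^\Delta\longrightarrow\Omega,\qquad \varphi(a)=\{1\}+\sum_{d\in\Delta}a_d\,d.$$
The $4$-subsets span all subsets of even size, and so the affine map $\varphi$ is surjective. Let
$$Z=\{a:\ \varphi(a)\text{ is a singleton}\},\qquad I=I_Z.$$
The sum of a singleton and a $4$-subset has size $3$ or $5$. Hence $Z$ is independent.

Suppose that a $3$-dimensional face, with free coordinates $d_1,d_2,d_3$, contains four points of $Z$. These points form a parity class, so their images under $\varphi$ have the form
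$$s,\qquad s+d_1+d_2,\qquad s+d_1+d_3,\qquad s+d_2+d_3.$$
These are four distinct singletons with sum zero. This is impossible, since the class of a $4$-subset is not zero. By Corollary~\ref{cube-standard}, we conclude that $I^{(k)}=I^k$ for all $k$.

Now assume that $\ini_<(L)$ is squarefree. Consider an ordered partition $[8]=A\sqcup B\sqcup R$ with $|A|=|B|=3$ and $|R|=2$. For $i\in A$, let $d_i\in\Delta$ be the class of $B\cup\{i\}$. These three classes are distinct. Let $b$ be a point with $\varphi(b)=B$, and let $\Phi$ be the face through $b$ with free coordinates $d_i$, $i\in A$. Writing $A=\{i,j,\ell\}$, we compute
\begin{align*}
\varphi(b+e_{d_i})&=\{i\},\\
\varphi(b+e_{d_i}+e_{d_j})&=B\cup\{i,j\}=R\cup\{\ell\},\\
\varphi(b+e_{d_i}+e_{d_j}+e_{d_\ell})&=A.
\end{align*}
Thus $Z\cap\Phi$ consists of the three neighbors of $b$, and Lemma~\ref{forced} applies.

For a triple $C\in\Omega$, put $M_C=\prod_{\varphi(c)=C}T_c$. A translation of the cube maps each fiber of $\varphi$ bijectively onto a fiber. So, multiplying the inequalities of Lemma~\ref{forced} over all $b\in\varphi^{-1}(B)$, we get
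\begin{equation}\label{product}
\prod_{\ell\in A}M_{R\cup\{\ell\}}>M_A^2M_B.
\end{equation}
We multiply \eqref{product} over all ordered partitions $(A,B,R)$. A given triple $C$ occurs $\binom52=10$ times as $A$, and $10$ times as $B$. It occurs $3\binom52=30$ times as $R\cup\{\ell\}$, since one chooses $\ell\in C$ and then the two other elements of $A$ outside $C$. We obtain
$$\prod_CM_C^{30}>\prod_CM_C^{30},$$
which is a contradiction.
\end{proof}

By \cite[Corollary 8.9]{St}, this settles the conjecture of \cite{DV} in the negative.

\begin{cor}
There is a uniform clutter with the max-flow min-cut property such that the cone generated by the characteristic vectors of its edges has no regular unimodular triangulation.
\end{cor}

\end{document}
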